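\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}\Large\bf
Irrationality of Backstrom's shifted Fibonacci series\\
using determinants of Pad\'e-type remainders
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Backstrom found closed forms in $\Q(\sqrt5)$ for some of the series
$\sum_t 1/(F_{at+b}+c)$ and $\sum_t 1/(L_{at+b}+c)$. For even $a$ and rational
$c$ we determine exactly when such a series lies in $\Q(\sqrt5)$: it does so
only if it telescopes. The same holds over any Pisot base. A separate section
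treats quadratic units. There we show that the power series
$\sum_t w^t/(F_{at+b}+c)$, again with $a$ even, is irrational at every nonzero
rational point of its open disc of convergence, apart from the telescoping
cases, and has irrationality measure at most $54$.
\end{abstract}

\section{Introduction}

Let $p$ be a real algebraic integer with $|p|>1$ whose other conjugates lie in
the open unit disc. Put $q=1/p$ and $K=\Q(p)$. Our subject is the series
\begin{equation}\label{h}
h(w):=\sum_{t=1}^\infty\frac{w^t}{u_t+c},\qquad u_t=Ap^t+Bp^{-t},
\end{equation}
where $A,B,c,w\in K$, $ABw\ne0$ and $|w|<|p|$. Here and below, terms with a zero
denominator are left out; there are only finitely many. For even $a$ the
Fibonacci and Lucas subsequences $F_{at+b}$ and $L_{at+b}$ have this shape,
with $p=\bigl(\frac{1+\sqrt5}{2}\bigr)^a$. Some of the sums are elementary, for
example
\[
\sum_{t=0}^\infty\frac1{F_{2t+1}+1}=\frac{\sqrt5}{2},\qquad
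\sum_{t=0}^\infty\frac1{L_{2t}+3}=\frac{2\sqrt5+1}{10}.
\]

Backstrom \cite{Back} found these evaluations, with infinitely many others, in
1981; see also \cite{AJ2}. Almkvist \cite{Alm} expressed $\sum 1/(L_{2t}+2)$
through theta functions. The arithmetic of the unshifted series, $c=0$, has
been studied thoroughly. Andr\'e-Jeannin \cite{AJ1} proved that $\sum1/F_t$ is
irrational, and Bundschuh and V\"a\"an\"anen \cite{BV} that it is not in
$\Q(\sqrt5)$. Weighted series and irrationality measures are treated in
\cite{Prev,MP}. Several sums which are values of modular forms are
transcendental \cite{DNNS}. For an integer $p$, P.~Borwein \cite{Bor} proved the
irrationality of $\sum1/(p^t+c)$, and Borwein and Zhou \cite{BZ} studied
$\sum1/(1+rp^t-sp^{2t})$.

We know of no earlier result that covers an arbitrary shift $c$ in
\eqref{h}, even for $\sum1/(F_{2t}+c)$. The summand is a rational function of
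$q^t$ with two poles, and for general $c$ these poles are unrelated to roots of
unity and to powers of $q$. The Pad\'e approximants used for Lambert series
\cite{Bor,VA} are adapted to a single pole.

We work instead with a determinant of many remainders. Determinants were
applied to $q$-series by B\'ezivin \cite{Bez}, and their cyclotomic factors
were exploited in \cite{KRVZ}. Zudilin \cite{Zud} used them for the generalized
$q$-logarithm. They are also the main tool in Fauzan's recent proof that
$\zeta(5)$ is irrational \cite{Fau}. Our non-vanishing argument is a standard
one for difference equations; compare \cite[Section~5]{FLSZ}.

Section~\ref{RA} constructs the determinants. Section~\ref{irr} estimates their
size and their denominators. Section~\ref{spec} adapts the construction to
quadratic units. The exceptional cases are described by the condition
\begin{equation}\label{T}
c^2=AB\,(p^r+2+p^{-r})\quad\text{and}\quad w^r=1\qquad
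\text{for some integer }r\ge1.
\end{equation}
We prove the following.

\begin{theorem}\label{thmA}
The number $h(1)$ belongs to $K$ if and only if \eqref{T} holds with $w=1$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $P\in\Z$ with $|P|\ge3$, and let $(u_t)$ be a nonzero rational sequence with
$u_{t+2}=Pu_{t+1}-u_t$. Write it as in \eqref{h}, where $p+p^{-1}=P$. Let
$c,w\in\Q$ with $0<|w|<|p|$, and suppose that \eqref{T} fails. Then $h(w)$ is
irrational, and its irrationality measure satisfies $\mu(h(w))\le54$.
\end{theorem}

Here $\mu(x)$ is the infimum of the numbers $\kappa$ such that
$|x-a/b|>b^{-\kappa}$ for all fractions with $b$ large enough. Note that
\eqref{T} always fails when $w\ne\pm1$.

\begin{corollary}\label{cor}
Let $a\ge2$ be even, $b\in\Z$ and $c\in\Q$.
\begin{enumerate}
\item[(i)] The sum $\sum_{t\ge1}1/(F_{at+b}+c)$ lies in $\Q(\sqrt5)$ if and only
if $b$ is odd and $c=\pm F_s$, where $s$ is a positive odd multiple of $a/2$.
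\item[(ii)] The sum $\sum_{t\ge1}1/(L_{at+b}+c)$ lies in $\Q(\sqrt5)$ if and only
if $b$ is even and $c=\pm L_s$, where $s$ is a positive even integer divisible
by $a/2$.
\end{enumerate}
In (i), odd multiple means that $s$ itself is odd. In all other cases the sums
have irrationality measure at most $54$.
\end{corollary}

\begin{proof}
We have $AB=(-1)^{b+1}/5$ in (i) and $AB=(-1)^b$ in (ii). With $s=ar/2$, the
number $p^r+2+p^{-r}=L_{2s}+2$ equals $5F_s^2$ for odd $s$ and $L_s^2$ for even
$s$. Since $c$ is rational, \eqref{T} reduces to the stated conditions.
\end{proof}

\begin{remark}
In particular $\sum1/(F_{2t}+c)$ and $\sum1/(L_{2t+1}+c)$ lie outside
$\Q(\sqrt5)$ for every rational $c$. Splitting a series by the parity of the
index, we find that $\sum1/(F_t+c)\notin\Q(\sqrt5)$ for $c=\pm F_s$ with $s$
odd. Likewise $\sum1/(L_t+c)\notin\Q(\sqrt5)$ for $c=\pm L_s$ with $s\ge2$ even.
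For other shifts these two series remain open; see Section~\ref{final}.
\end{remark}

\section{Rational approximation}\label{RA}

Throughout, either $w=1$ or the hypotheses of Theorem~\ref{thmB} hold. Hence
$p^e\ne w$ for all integers $e\ne0$. The constant $C\ge1$ and the constants
implied by $O$ depend only on $p,A,B,c,w$, and $C$ may change from line to line.

\subsection{Pad\'e-type remainders}

Put
\[
R(x):=\frac{x}{A+cx+Bx^2},\qquad\text{so that}\quad R(q^t)=\frac1{u_t+c}.
\]
Define $r_e$ for all $e\in\Z$ by
\begin{equation}\label{rec}
r_0=0,\qquad r_1=1/A,\qquad Ar_{e+2}+cr_{e+1}+Br_e=0.
\end{equation}
Then $R(x)=\sum_{e\ge1}r_ex^e$ near $0$, and $R(x)=-\sum_{e\le-1}r_ex^e$ near
$\infty$.

Replacing $u_t$ by $u_{t+s}$ multiplies $r_e$ by $q^{se}$ and preserves $AB$. It
changes $h(w)$ by an invertible affine map over $K$, which is over $\Q$ in
Theorem~\ref{thmB}. So we may assume that
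\[
u_t+c\ne0\quad(t\ge1),\qquad |r_e|\le2^{-e}\quad(e\ge1).
\]

Set $\gamma_0:=0$ and $\gamma_e:=wr_e/(p^e-w)$ for $e\neq0$. For $|z|\le1$ let
\[
f(z):=\sum_{t\ge1}w^tR(q^tz)=\sum_{e\ge1}\gamma_ez^e,
\qquad\text{so that}\quad f(1)=h(w).
\]
Both $f$ and the formal series $f_\infty(z):=-\sum_{e\le-1}\gamma_ez^e$ solve
\begin{equation}\label{fe}
S(z)-wS(qz)=wR(qz).
\end{equation}

\begin{lemma}\label{tel}
Equation \eqref{fe} has a rational solution if and only if \eqref{T} holds. In
that case $h(w)\in K$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the space of all functions $S(z)-wS(qz)$ with
$S\in\mathbb C(z)$. Since $R(z)\equiv wR(qz)$ modulo $\mathcal I$, we have to
decide when $R\in\mathcal I$.

Suppose that $S(z)-wS(qz)$ has a pole $x\ne0$. Then $S$ has poles in $xq^{\Z}$.
Let $x'$ be the one of least modulus and $x''$ the one of greatest modulus. Both
$x'$ and $px''$ are poles of $S(z)-wS(qz)$. So an element of $\mathcal I$ never
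has exactly one pole in an orbit $xq^{\Z}$.

Thus $R\in\mathcal I$ forces the poles of $R$ to be $x_1$ and $x_2=p^rx_1$ with
$r\ge1$. Because $x_1/x_2+2+x_2/x_1=c^2/(AB)$, this is the first equation in
\eqref{T}. It gives $x_1=-c/(B(1+p^r))\in K$. With $\rho(z)=z/(x_1-z)$ and a
suitable $\kappa\in K^*$ we then have
\[
R(z)=\kappa\bigl(\rho(z)-\rho(q^rz)\bigr)\equiv\kappa(1-w^{-r})\rho(z)
\pmod{\mathcal I}.
\]
As $\rho$ has a single pole, $R\in\mathcal I$ exactly when $w^r=1$. In that case
$h(w)=\kappa\sum_{t=1}^rw^t\rho(q^t)\in K$.
\end{proof}

Define the truncations
\[
T_j(z):=\sum_{e=1}^{j-1}\gamma_ez^e\quad(j\ge1),\qquad
T_j(z):=-\sum_{e=j}^{-1}\gamma_ez^e\quad(j\le0).
\]
They approximate $f$ at $0$ and $f_\infty$ at $\infty$. Indeed, for every
$j\in\Z$,
\begin{equation}\label{g}
g_j(z):=\frac{f(z)-T_j(z)}{z^j}=\sum_{e\ge0}\gamma_{j+e}z^e,\qquad
\frac{f_\infty(z)-T_j(z)}{z^j}=-\sum_{e\le-1}\gamma_{j+e}z^e.
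\end{equation}

\subsection{The determinants $\Delta$}

Take $\eta\in K$, which will be a candidate for $h(w)$ or an approximation to it.
For $k\ge0$ put
\[
Y_k:=w^{-k}\Bigl(\eta-\sum_{t=1}^k w^tR(q^t)\Bigr),\qquad
E_{j,k}:=p^{jk}\bigl(Y_k-T_j(q^k)\bigr).
\]
These numbers lie in $K$, and
\begin{equation}\label{E}
Y_k-wY_{k+1}=wR(q^{k+1}),\qquad
E_{j,k}=g_j(q^k)+\bigl(\eta-h(w)\bigr)w^{-k}p^{jk}.
\end{equation}
Let $n=2\ell$ be a positive even integer, let $m\in\{n,\ell\}$, and put
\[
J:=\{m-n+1,\dots,m\}.
\]
We use $m=n$ for Theorem~\ref{thmA} and $m=\ell$ for Theorem~\ref{thmB}.

\begin{lemma}\label{rank}
If \eqref{T} fails, the matrix $(E_{j,k})$ with $j\in J$ and $0\le k\le n+1$ has
rank $n$.
\end{lemma}

\begin{proof}
Suppose that $\sum_j\lambda_jE_{j,k}=0$ for $0\le k\le n+1$, with the
$\lambda_j$ not all zero. Put
\[
U(z)=\sum_{j\in J}\lambda_jz^{-j},\qquad
V(z)=\sum_{j\in J}\lambda_jz^{-j}T_j(z).
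\]
Then $U\neq0$, and $U(q^k)Y_k=V(q^k)$ for these $k$. Consider
\[
W(z):=wU(z)U(qz)R(qz)-U(qz)V(z)+wU(z)V(qz).
\]
By \eqref{E}, $W(q^k)=0$ for $0\le k\le n$. By \eqref{fe},
\[
W(z)=U(qz)\Psi(z)-wU(z)\Psi(qz)
\]
both for $\Psi=Uf-V$ and for $\Psi=Uf_\infty-V$. By \eqref{g}, the first $\Psi$
is $O(1)$ at $0$ and the second is $O(1/z)$ at $\infty$. The exponents in $U$ lie
between $-m$ and $n-m-1$. Therefore
\[
z^m(A+cqz+Bq^2z^2)\,W(z)
\]
is a polynomial of degree at most $n$. It has $n+1$ zeros, so $W=0$. This says
that $V/U$ solves \eqref{fe}, contrary to Lemma~\ref{tel}.
\end{proof}

From now on we assume that \eqref{T} fails. We choose a set
$\mathcal K\subset\{0,\dots,n+1\}$ of $n$ elements such that
\[
\Delta:=\det(E_{j,k})_{j\in J,\,k\in\mathcal K}\ne0 .
\]
All estimates below are uniform in $\mathcal K$.

\section{Irrationality of $h(1)$ over $K$}\label{irr}

\subsection{Asymptotic behaviour of $\Delta$}

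\begin{lemma}\label{size}
If $|\eta-h(w)|\le|q|^{(n+m)^2/2}$, then
\[
|\Delta|\le e^{O(n^2)}\,|q|^{(n^3+m^3)/6},
\]
with an implied constant independent of $\eta$.
\end{lemma}

\begin{proof}
For $1\le j\le m$ put $\mu_j=\lfloor(j-1)/2\rfloor$ and
\[
\Omega_j(X)=X^{j-1-2\mu_j}\prod_{s=1}^{\mu_j}
\Bigl(X^2+\frac cAq^sX+\frac BAq^{2s}\Bigr)=\sum_{i=0}^{j-1}\omega_{j,i}X^i .
\]
Replace row $j$ of the matrix by $\sum_i\omega_{j,i}\cdot(\text{row }i+1)$. Since
$\Omega_j$ is monic, $\Delta$ does not change. Leave the rows with $j\le0$ as
they are, and put $\mu_j=0$ for them. By \eqref{g} and \eqref{E}, the new entries
have the form $G_j(q^k)+\varepsilon_{j,k}$, where
\begin{equation}\label{eps}
G_j(z)=\sum_{e\ge0}\gamma_{j,e}z^e,\qquad
|\varepsilon_{j,k}|\le C^n|\eta-h(w)|\,|p|^{mn}\le C^n|q|^{(n^2+m^2)/2}.
\end{equation}

We claim that
\begin{equation}\label{coef}
|\gamma_{j,e}|\le C^n\,2^{-e}\,|q|^{\mu_j^2+\mu_je}.
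\end{equation}
For $j\le0$ this is clear, since $\gamma_{j,e}=\gamma_{j+e}$. For $j\ge1$ we have
\[
\gamma_{j,e}=\sum_{t\ge1}w^tq^{t(e+1)}\sum_i\omega_{j,i}\,q^{ti}\,r_{e+i+1}.
\]
If $t\le\mu_j$, then $AX^2+cX+B$ divides $\Omega_j(q^tX)$, so the inner sum
vanishes by \eqref{rec}. If $t>\mu_j$, then
$\sum_i|\omega_{j,i}q^{ti}|\le C^n|q|^{\mu_j(\mu_j+1)}$. Since
$|r_{e+i+1}|\le2^{-e}$ and $|wq|<1$, the claim follows.

Now consider an $s\times s$ minor of $(G_j(q^k))$, and suppose that $s'$ of its
rows have $j\ge1$. The minor equals
\[
\sum_{(e_j)}\ \prod_j\gamma_{j,e_j}\cdot\det\bigl(q^{ke_j}\bigr),
\]
and only tuples of distinct integers $e_j\ge0$ contribute. By the rearrangement
inequality,
\[
|\det(q^{ke_j})|\le s!\,|q|^{\sum_{i<s}i(s-1-i)}\le e^{O(n^2)}|q|^{s^3/6}
\]
and
\[
\sum_j(\mu_j^2+\mu_je_j)\ge
\sum_{i<s'}\Bigl(\lfloor i/2\rfloor^2+\lfloor i/2\rfloor(s'-1-i)\Bigr)
=\frac{s'^3}{6}+O(n^2).
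\]
The factors $2^{-e_j}$ in \eqref{coef} make the sum over $(e_j)$ converge. So the
minor is at most $e^{O(n^2)}|q|^{(s^3+s'^3)/6}$ in absolute value.

Finally expand $\Delta$ according to the $d$ rows in which $\varepsilon_{j,k}$ is
chosen. The complementary minor has $s=n-d$ and $s'\ge\max(m-d,0)$, so
\[
\frac{s^3+s'^3}6\ge\frac{n^3+m^3}6-\frac{d\,(n^2+m^2)}2 .
\]
By \eqref{eps}, the $d$ factors $\varepsilon_{j,k}$ make up for the last term.
There are at most $4^nn!$ terms in the expansion, and the lemma follows.
\end{proof}

\subsection{The denominator of $\Delta$}

We can write
\[
E_{j,k}=Y_k\,p^{jk}+\sum_{i\in J}M_{j,i}\,p^{ik},
\]
where the nonzero entries in row $j$ of the matrix $M$ are $\pm\gamma_e$, with
$0<e<j$ or $j\le e<0$. For $I\subset\mathcal K$ and $H\subset J$ of equal size,
put $D(I,H)=\det(p^{ik})_{i\in H,\,k\in I}$. Expanding each column of $\Delta$
gives
\begin{equation}\label{exp}
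\Delta=\sum\pm\Bigl(\prod_{k\in I}Y_k\Bigr)\,M_{H,H'}\,D(I,H)\,D(I',H').
\end{equation}
The sum runs over the partitions $\mathcal K=I\sqcup I'$ and the sets
$H,H'\subset J$ with $|H|=|I|$ and $|H'|=|I'|$. The number $M_{H,H'}$ is the minor
of $M$ on the rows $J\setminus H$ and the columns $H'$.

The last two factors in \eqref{exp} have a large common divisor. Put
\[
\Pi_s(X):=\prod_{i=1}^{s-1}\prod_{e=1}^{i}(X^e-1),\qquad
\nu:=\sum_{u=1}^{n-1}\Bigl\lfloor\frac{(u-1)^2}{4}\Bigr\rfloor
=\frac{n^3}{12}+O(n^2).
\]

\begin{lemma}\label{div}
Regard $p$ as an indeterminate. Then $\Pi_\ell(p)^2$ divides $D(I,H)D(I',H')$ in
$\Z[p,p^{-1}]$. If $m=n$, then $p^\nu\,\Pi_\ell(p)^2$ divides this product in
$\Z[p]$.
\end{lemma}

\begin{proof}
The determinant $D(I,H)$ is divisible by $\prod(p^{k'}-p^k)$, taken over the
pairs $k<k'$ in $I$. This holds in $\Z[p,p^{-1}]$, and in $\Z[p]$ if $m=n$.

The multiplicity of the cyclotomic polynomial $\Phi_d$ in this product is the
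number of pairs in $I$ that are congruent modulo $d$. Among sets of $s=|I|$
integers, that number is least for consecutive integers. Hence $\Pi_s$ divides
the product. Moreover $\Pi_\ell^2$ divides $\Pi_s\Pi_{n-s}$. To see this, take
$s\le\ell$ and note that $\Pi_\ell/\Pi_s$ divides $\Pi_{n-s}/\Pi_\ell$, factor by
factor.

The power of $p$ in the two Vandermonde products is the sum of $\min(k,k')$ over
the pairs lying in the same part of $I\sqcup I'$. For $1\le t<n$, at least $n-t$
elements of $\mathcal K$ are $\ge t$. Among them, at least
$\lfloor(n-t-1)^2/4\rfloor$ pairs lie in the same part. Summing over $t$ shows
that the power is at least $\nu$.
\end{proof}

The denominators of the $Y_k$ are cleared by
\[
\mathcal N:=\prod_{k=1}^{n+1}\prod_{t=1}^{k}\bigl(Ap^{2t}+cp^t+B\bigr).
\]
Let $\sigma$ denote an embedding of $K$ into $\mathbb C$ other than the given
one, so that $|\sigma p|<1$. Then
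\begin{equation}\label{NP}
\begin{aligned}
|\mathcal N|&\le e^{O(n^2)}|p|^{n^3/3}, &\qquad
|\sigma\mathcal N|&\le e^{O(n^2)},\\
|\Pi_\ell(p)^2|&\ge e^{-O(n^2)}|p|^{n^3/24}, &
|\sigma\Pi_\ell(p)^2|&\ge e^{-O(n^2)}.
\end{aligned}
\end{equation}

Fix a positive integer $\delta$ which clears the denominators of
$A^{\pm1}$, $B^{\pm1}$, $c$ and $w^{\pm1}$. By \eqref{rec},
$\delta^{2|e|}r_e$ is an algebraic integer.

\subsection{Proof of Theorem~\ref{thmA}}

If \eqref{T} holds, Lemma~\ref{tel} gives $h(1)\in K$. Suppose that \eqref{T}
fails and that nevertheless $\eta:=h(1)\in K$. Take $w=1$ and $m=n$. In this
proof the constants may also depend on $\eta$.

The polynomial $\prod_{d\le j}\Phi_d(X)$ is divisible by every $X^e-1$ with
$e\le j$. So the denominators $p^e-1$ in any minor of $M$ are cleared by
\[
\mathcal D:=\prod_{j=1}^n\prod_{d=1}^j\Phi_d(p).
\]
The formula $\Phi_d(X)=\prod_{e\mid d}(X^e-1)^{\mu(d/e)}$, with the M\"obius
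function $\mu$, gives $|\Phi_d(p)|\le C|p|^{\phi(d)}$ and $|\sigma\Phi_d(p)|\le C$.
Since $\sum_{d\le j}\phi(d)=3j^2/\pi^2+O(j\log j)$, see \cite[Theorem~330]{HW},
we obtain
\begin{equation}\label{D}
|\mathcal D|\le e^{O(n^2\log n)}|p|^{n^3/\pi^2},\qquad
|\sigma\mathcal D|\le e^{O(n^2)}.
\end{equation}

Let $b$ be a positive integer such that $b\eta$ is integral. By \eqref{exp} and
Lemma~\ref{div}, there is a fixed integer $C_0$ such that
\[
\Lambda:=\frac{\delta^{C_0n^2}\,b^n\,\mathcal N\,\mathcal D\,\Delta}
{p^\nu\,\Pi_\ell(p)^2}
\]
is an algebraic integer. It is not zero.

Consider first the conjugates of $\Lambda$. The numbers $\sigma Y_k$ are bounded,
because $|\sigma(u_t+c)|$ grows geometrically. Also $|\sigma\gamma_e|\le C^e$.
Lemma~\ref{div} shows that no power of $p$ below $p^\nu$ occurs in
$D(I,H)D(I',H')$, so this product is at most $n!\,|\sigma p|^\nu$ under $\sigma$.
Hence \eqref{exp} gives $|\sigma\Delta|\le e^{O(n^2)}|\sigma p|^\nu$. With
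\eqref{NP} and \eqref{D} we get $|\sigma\Lambda|\le e^{O(n^2)}$.

At the given embedding, Lemma~\ref{size} yields
$|\Delta|\le e^{O(n^2)}|p|^{-n^3/3}$. Therefore
\[
1\le|N_{K/\Q}(\Lambda)|\le e^{O(n^2\log n)}\,|p|^{\theta n^3},
\]
where
\[
\theta=\frac13+\frac1{\pi^2}-\frac13-\frac1{12}-\frac1{24}
=\frac1{\pi^2}-\frac18<0 .
\]
This is impossible for large $n$. \qed

\section{The special case of quadratic units}\label{spec}

We now work under the hypotheses of Theorem~\ref{thmB}. The field $K$ is real
quadratic and $p$ is a unit. The nontrivial automorphism $\sigma$ sends $p$ to
$q$ and interchanges $A$ and $B$.

For a general weight $w$, the denominators $p^e-w$ have no cyclotomic factors in
common, so the saving in \eqref{D} is lost. We make up for it by taking $m=\ell$.
Half of the rows then come from the expansion at infinity, and $\Delta$ becomes
small at both embeddings.

\subsection{Behaviour of $\Delta$ under conjugation}

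\begin{lemma}\label{conj}
If $\eta\in\Q$ and $m=\ell$, then $|\sigma\Delta|\le|\Delta|$.
\end{lemma}

\begin{proof}
The sequences $\sigma r_e$ and $-r_{-e}$ satisfy the same recurrence, and they
agree at $e=0$ and $e=1$. So they are equal, and
$\sigma\gamma_e=-\gamma_{-e}$. It follows that
$\sigma\bigl(T_j(q^k)\bigr)=T_{1-j}(q^k)$. The numbers $Y_k$ are rational, hence
\[
\sigma E_{j,k}=p^{-jk}\bigl(Y_k-T_{1-j}(q^k)\bigr)=q^kE_{1-j,k}.
\]
The map $j\mapsto1-j$ permutes $J$. Thus
$\sigma\Delta=\pm\Delta\prod_{k\in\mathcal K}q^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Let $\eta=a/b$ be a rational number with $b\ge1$, and let $n=2\ell$ satisfy
\begin{equation}\label{close}
|h(w)-\eta|\le|q|^{9n^2/8}.
\end{equation}
This is the hypothesis of Lemma~\ref{size} for $m=\ell$. Together with
Lemma~\ref{conj}, that lemma gives
\begin{equation}\label{ND}
|N_{K/\Q}(\Delta)|\le e^{O(n^2)}|p|^{-(n^3+\ell^3)/3}
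=e^{O(n^2)}|p|^{-3n^3/8}.
\end{equation}

For $1\le j\le\ell$, row $j$ of $M$ involves only the $\gamma_e$ with $0<e<j$,
and row $1-j$ involves only the $\gamma_{-e}$ with $0<e<j$. So the denominators
$p^{\pm e}-w$ in any minor of $M$ are cleared by
\[
\mathcal D':=\prod_{j=1}^{\ell}\prod_{e=1}^{j-1}(p^e-w)(p^{-e}-w).
\]
This number is rational and $|\mathcal D'|\le e^{O(n^2)}|p|^{\ell^3/6}$. Its norm
is therefore at most $e^{O(n^2)}|p|^{n^3/24}$.

Since $p$ is a unit, \eqref{exp} and Lemma~\ref{div} show that
\[
\Lambda':=\frac{\delta^{C_0n^2}\,b^n\,\mathcal N\,\mathcal D'\,\Delta}
{\Pi_\ell(p)^2}
\]
is a nonzero algebraic integer, for a fixed $C_0$ independent of $\eta$. By
\eqref{NP} and \eqref{ND},
\[
1\le|N_{K/\Q}(\Lambda')|\le
e^{O(n^2)}\,b^{2n}\,|p|^{(\frac13+\frac1{24}-\frac38-\frac1{24})n^3}
=e^{O(n^2)}\,b^{2n}\,|p|^{-n^3/24}.
\]
So \eqref{close} implies
\begin{equation}\label{bound}
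n^2\log|p|\le48\log b+O(n).
\end{equation}

If $h(w)$ were equal to $\eta$, then \eqref{close} would hold for every even $n$,
contradicting \eqref{bound}. Hence $h(w)$ is irrational.

Finally, let $\eta$ be close enough to $h(w)$ for \eqref{close} to hold with
$n=2$, and let $n$ be the largest even integer for which it holds. Then
\eqref{bound} gives, as $b\to\infty$,
\[
|h(w)-a/b|>|q|^{9(n+2)^2/8}\ge b^{-54-o(1)}.
\]
Thus $\mu(h(w))\le54$. \qed

\section{Final remark on odd steps}\label{final}

Corollary~\ref{cor} settles every progression with an even step. For an odd step
$a$, the terms with even and with odd $t$ give two different rational functions.
Taken together, the summand then has four poles instead of two.

This doubles the exponent of $\mathcal N$ in \eqref{NP} and weakens
Lemma~\ref{size}, and our estimates no longer give a contradiction. For odd $a$
we therefore obtain a result only when exactly one of the two halves telescopes,
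as it does for $\sum1/(F_t+1)$, $\sum1/(F_t+2)$ and $\sum1/(F_t+5)$. We have not
proved that $\sum1/(F_t+c)$ is irrational for every rational $c$.

\end{document}
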